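\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\const}{\mathrm{const}}

\begin{document}

\title{A sharp threshold and a rate law for switching near a heteroclinic cycle between equilibria and a periodic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Switching near an attracting heteroclinic cycle between two equilibria and a periodic orbit is studied when the symmetries supporting the cycle are weakly broken. Kirk and Rucklidge found, from approximate return maps, a threshold below which switching cannot persist. They left open its value, a proof of switching above it, and the switching rate. Working with the differential equations themselves, we express the threshold through integrals along an unperturbed connection and prove that it is sharp. Below it an orbit switches at most once. Above it, in an explicit range of small perturbations, every sequence of signs occurs, and each periodic sequence is followed by an open set of orbits for an open set of parameters. When the rotation is rapid, itineraries are close to an explicit Markov chain over a range of times that is optimal in order of magnitude. This yields the switching rate, a square-root law near the threshold, and exponential waiting times.
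\end{abstract}

\section{Introduction}

Symmetry creates invariant subspaces, and heteroclinic connections within these subspaces can form cycles that are both robust and attracting \cite{GH,KM}. Weak breaking of the symmetry leaves an attractor near the cycle \cite{Mel,SS}, but it also removes the barriers between symmetric copies of the cycle. Orbits may then \emph{switch} from one copy to another. Melbourne, Proctor and Rucklidge \cite{MPR} proposed this as a model of geomagnetic reversals, using a cycle between two equilibria and a periodic orbit, and observed exponentially distributed intervals between switches.

Our starting point is the study of this cycle by Kirk and Rucklidge \cite{KR}. They showed, for approximate return maps, that persistent switching requires the breaking of a rotation symmetry to exceed a threshold. Their condition is only necessary, it involves functions that had to be fitted to simulations, and the threshold lies outside the range in which their maps are valid. They therefore did not prove that persistent switching occurs, and they asked whether switching rates and scaling laws could be predicted in advance.

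The first main result of this paper is an exact criterion, proved for the flow. Each of the four two-dimensional connections carries a Melnikov function, and the signs taken by these functions determine which itineraries occur (Theorems~\ref{t:below} and~\ref{t:above}). The threshold of \cite{KR} is thus computable and sharp (Corollary~\ref{c:threshold}). It depends on the direction of the perturbation and not on its size. It remains sharp if one asks for an open set of switching orbits. No rapid rotation is needed for any of this.

The second main result answers the question about rates when the rotation is rapid compared with the growth rates, as measured by a twist number $K$. For $n\ll K$ circuits of the cycle, the itinerary is close to a Markov chain whose transition probabilities are the fractions of the circle on which the Melnikov functions are positive or negative (Theorem~\ref{t:markov}). The errors are relative, so the result survives close to the threshold, where switches are rare (Corollary~\ref{c:rate}). The restriction $n\ll K$ cannot be removed. We also show that, for most parameter values, irregular switching disappears when the one-dimensional connections are split too strongly (Theorem~\ref{t:reset}).

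Switching has been established in several other settings. Aguiar, Castro and Labouriau \cite{ACL} and Aguiar, Labouriau and Rodrigues \cite{ALR} realise all paths in networks whose nodes rotate and whose invariant manifolds meet transversally, and Rodrigues \cite{Rod} applies this theory to the model of \cite{MPR}. Other mechanisms appear in \cite{HK,KLPRS}. These works concern networks present in the flow under study, whereas here the connections between the equilibria may be broken. Rodrigues and Castro \cite{RC} consider sets of switching orbits of positive measure near a three-dimensional network of two saddle-foci. They assume large twist, transversality and a prescribed form for the global maps, and they select parameters from a set of positive measure. Their main theorems give neither a threshold nor a rate. Transition probabilities are known when switching is driven by noise \cite{Bak}.

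The circle maps that we obtain are of a type familiar from periodically forced homoclinic loops \cite{WOk,WO}. For large twist and most parameters, Takahasi and Wang \cite{TW} and Takahasi \cite{Tak} establish expansion and limit theorems for such maps over infinite times. Our statistical result covers a finite time, but it excludes no value of the phase parameters, is uniform near the threshold, and applies to the flow. Blumenthal \cite{Blu} obtains finite-time statistics from a large parameter in a similar spirit, for standard maps.

We set up the problem in Section~\ref{s:problem} and state the return maps in Section~\ref{s:maps}, with proofs in the Appendix. The maps come from variation of constants, with passage times as unknowns as in Lin's method \cite{Lin}. No linearisation or non-resonance condition is required. Section~\ref{s:analysis} contains the main results; it uses the nested-curve argument of \cite{ACL,ALR} and a variation estimate of Lasota--Yorke type \cite{LY}. Section~\ref{s:example} evaluates the thresholds for the equations of \cite{KR}, and Section~\ref{s:conclusions} discusses what remains open.

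\section{Description of the problem}\label{s:problem}

Let $y=(y_1,y_2,y_3)=(z_1,x_2,x_3)\in\mathbb C\times\mathbb R\times\mathbb R$ and $r_j=|y_j|$, with subscripts read modulo 3. We study
\begin{equation}\label{e:ode}
\dot y_j=y_jF_j(r)+\nu H_j(y)+\mu_jG_j(y),\qquad j=1,2,3 .
\end{equation}
The $F_j$ are smooth functions of $(r_1^2,r_2^2,r_3^2)$, the $G_j$ and $H_j$ are smooth, and $F_1,G_1,H_1$ are complex valued. The function $H_j$ vanishes when $y_j=0$, so only $\mu_j\geq0$ destroys the invariance of that subspace. We write $\mu=(\nu,\mu_1,\mu_2,\mu_3)$, and $|\mu|$ for its maximum norm.

At $\mu=0$ the system commutes with rotations of $z_1$ and with sign changes of $x_2$ and $x_3$, and it reduces to $\dot r_j=r_j\re F_j(r)$. We assume the following.
\begin{itemize}
\item The reduced system has an equilibrium $N_j$ at $r_j=\bar r_j>0$ on each axis, linearly stable within the axis, with $e_j=\re F_{j+1}(N_j)>0$ and $c_j=-\re F_{j-1}(N_j)>0$.
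\item An orbit $\gamma_j(t)$ in the plane $r_{j-1}=0$ connects $N_j$ to $N_{j+1}$.
\item The ratios $\delta_j=c_j/e_j$ satisfy $\delta=\delta_1\delta_2\delta_3>1$.
\item With $\omega_j=\im F_1(N_j)$, the twist numbers
\[
K_2=\frac{\omega_1}{e_1},\qquad K_3=\frac{\omega_2}{e_2}+\frac{c_2\,\omega_3}{e_2e_3}
\]
are non-zero. We put $K=\min(|K_2|,|K_3|)$.
\end{itemize}
In $\mathbb R^4$, $N_1$ is a periodic orbit $P$, while $N_2$ and $N_3$ are pairs of equilibria $\pm E_2$ and $\pm E_3$. Together with the connections $P\to\pm E_2\to\pm E_3\to P$ they form a network $\Gamma$.

Since $\delta>1$, the network is asymptotically stable \cite{KM}. It therefore has a smooth Lyapunov function \cite{Wil}, whose small sublevel sets remain trapping regions under sufficiently small perturbations. We let $d$ denote an upper bound for both $|\mu|$ and the distance of a forward orbit from $\Gamma$. Then $d$ can be taken as small as we wish by making $|\mu|$ and the initial distance small.

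Fix a small $h>0$. Let $Q_j$ be the box $r_{j\pm1}\le h$, $|r_j-\bar r_j|\le h$, and let $\Sigma_j$ be its exit face $r_{j+1}=h$. We choose time origins so that $\gamma_j(0)\in\Sigma_j$. An orbit near $\Gamma$ crosses $\Sigma_1,\Sigma_2,\Sigma_3$ cyclically unless it stays in one box for ever. At each crossing of $\Sigma_3$ we record the symbol $\sgn(x_3)E_3$, and at each crossing of $\Sigma_1$ the symbol $\sgn(x_2)E_2$. The resulting sequence $v_0,v_1,\dots$ is the \emph{itinerary}. We write $s_k$ for the sign of $v_k$, and $\theta_k$ for $\arg z_1$ at that crossing. \emph{Step} $k$ leads from $v_k$ to $v_{k+1}$, and two steps make a \emph{circuit}. A \emph{switch} occurs when $s_{k+1}\ne s_{k-1}$; it is a switch in $x_2$ if $v_{k+1}=\pm E_2$, and in $x_3$ otherwise.

The step from $v=\pm E_3$ decides the sign of $x_j$ with $j=2$, and the step from $v=\pm E_2$ decides it with $j=3$. We write $\mu_v$ and $K_v$ for the corresponding $\mu_j$ and $K_j$. Let $y^{v,\theta}(t)$ be the unperturbed solution in $\Gamma$ that records the symbol $v$ and phase $\theta$ at $t=0$, and let $r^v(t)$ be its moduli. The Melnikov function of $v$ is
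\begin{equation}\label{e:M}
M_v(\theta)=\int_{-\infty}^{\infty}\exp\Big(-\int_0^tF_j(r^v(t'))\,dt'\Big)\,G_j\big(y^{v,\theta}(t)\big)\,dt .
\end{equation}
The weight decays exponentially at both ends, so $M_v$ is a smooth function on the circle.

The relative sizes of the $\mu_j$ also matter. For $\mu_2,\mu_3>0$ put $\rho=\mu_1+\mu_3^{\delta_2}$ and
\begin{gather*}
\Delta_0=\max\Big\{|\mu|,\ |\mu|\,|\ln(\mu_2\mu_3)|,\ \frac{\mu_2^{\delta_1}}{\mu_3},\ \frac{\rho^{\delta_3}}{\mu_2}\Big\},\\
\Delta=\max\{\Delta_0,\ \mu_1/\mu_3^{\delta_2}\},\qquad
\Delta'=\max\{\Delta_0,\ \mu_3^{\delta_2}/\mu_1\}.
\end{gather*}
Small $\Delta_0$ means that $x_2$ and $x_3$ decay below the level of their forcing before they grow again. Small $\Delta$ is always attainable: take $\mu_3=\mu_2^{\,l}$ with $1/(\delta_2\delta_3)<l<\delta_1$, take $\mu_1=\nu=\mu_3^{2\delta_2}$, and let $\mu_2\to0$. An arbitrary perturbation $\epsilon G$ corresponds to $\nu=0$ and $\mu_1=\mu_2=\mu_3=\epsilon$. As $\epsilon\to0$, it has $\Delta\to0$ if $\delta_2<1<\min(\delta_1,\delta_2\delta_3)$, and $\Delta'\to0$ if every $\delta_j>1$.

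\section{Construction of return maps}\label{s:maps}

This section lists the relations between successive symbols and phases, which are proved in the Appendix. The functions in \eqref{e:ode} are held fixed. A term $o(1)$ tends to zero, uniformly over the orbits concerned, as $d$ and the stated one of $\Delta_0,\Delta,\Delta'$ tend to zero. Constants are independent of $\mu$ and of the orbit.

First, with no restriction on the relative sizes of the $\mu_j$, the new sign results from a balance between the old sign and the forcing.

\begin{lemma}\label{l:balance}
Whenever $v_{k-1},v_k,v_{k+1}$ are defined,
\begin{equation}\label{e:sign}
s_{k+1}X_k=s_{k-1}Y_k+\mu_{v_k}\big(M_{v_k}(\theta_k)+o(1)\big),
\end{equation}
where $X_k,Y_k>0$ are the amplitudes defined in Section~\ref{a:return}.
\end{lemma}

Second, the old sign is soon forgotten when $\Delta_0$ is small. Call step $k$ \emph{settled} if $Y_k\le\Delta_0^{1/2}\mu_{v_k}$. As initial conditions we shall use the four solid tori
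\[
\mathcal B=\big\{y\in\Sigma_2:\ \mu_3^{\delta_2}\le r_1\le2\mu_3^{\delta_2},\ \ |r_2-r_2(\gamma_2(0))|\le\mu_3^{\delta_2}\big\}.
\]
For orbits starting in $\mathcal B$ we may take $d\to0$ as $\Delta\to0$.

\begin{lemma}\label{l:settle}
For small $d$ and $\Delta_0$, every infinite itinerary has a settled step, and all steps after a settled step are settled. For small $\Delta$, the orbit of each $(z_1,x_2,x_3)\in\mathcal B$ has $v_0=\sgn(x_3)E_3$, its step $0$ is settled, and
\[
\theta_0=\arg z_1-(\omega_3/e_3)\ln|z_1|+\const+o(1).
\]
\end{lemma}

Third, settled steps are governed by the circle maps
\begin{equation}\label{e:psi}
\psi_v(\theta)=\theta+a_v-K_v\ln|M_v(\theta)|,\qquad a_v=-K_v\ln\mu_v+\const .
\end{equation}
Like $\mu_v$ and $K_v$, the phase $a_v$ takes just two values, $a_2$ and $a_3$. The same holds for the time $\tau_v$, where $\tau_2=|\ln\mu_2|/e_1$ and $\tau_3=(1+c_2/e_3)|\ln\mu_3|/e_2$.

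\begin{lemma}\label{l:map}
Fix $b>0$. Suppose that step $k$ is settled and $|M_{v_k}(\theta_k)|\ge b$. For small $d$ and $\Delta$ the itinerary continues, the step takes time $\tau_{v_k}+O(1)$, and
\begin{equation}\label{e:step}
s_{k+1}=\sgn M_{v_k}(\theta_k),\qquad\theta_{k+1}=\psi_{v_k}(\theta_k)+o(1)\pmod{2\pi}.
\end{equation}
If $v_k=\pm E_3$, small $\Delta_0$ suffices in place of small $\Delta$. If $v_k=\pm E_2$ and the itinerary continues, small $\Delta_0$ suffices for the formula for $s_{k+1}$.
\end{lemma}

Finally, when $\Delta'$ is small the phase is reset on every circuit. Let $m_{ss'}\in\mathbb C$ be the integral \eqref{e:M} with $j=1$, taken along the connection from $sE_2$ to $s'E_3$. Put $a_1=-(\omega_3/e_3)\ln\mu_1$.

\begin{lemma}\label{l:reset}
Suppose that the four numbers $m_{ss'}$ are non-zero. There are constants $\phi_{ss'}$ such that, for small $d$ and $\Delta'$, a settled step from $v_k=sE_2$ to $v_{k+1}=s'E_3$ has $\theta_{k+1}=a_1+\phi_{ss'}+o(1)$.
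\end{lemma}

\section{Analysis of return maps}\label{s:analysis}

\subsection{Below the threshold}

We begin by proving the necessary condition of \cite{KR} for the flow.

\begin{theorem}\label{t:below}
Suppose that $M_{+E_3}$ and $M_{-E_3}$ are both everywhere positive, or both everywhere negative. There is $d_0>0$ such that, if $|\mu|<d_0$, no orbit starting within $d_0$ of $\Gamma$ switches more than once in $x_2$. The same holds for $x_3$, with $M_{\pm E_2}$ in place of $M_{\pm E_3}$.
\end{theorem}

\begin{proof}
Let $s$ be the common sign. Choose $d_0$ so that the error in \eqref{e:sign} is smaller than $\min|M_{\pm E_3}|$. If $v_k=\pm E_3$ and $s_{k-1}=s$, the right side of \eqref{e:sign} has sign $s$, and so $s_{k+1}=s$. Thus $x_2$ never switches away from $s$. The proof for $x_3$ is the same.
\end{proof}

\subsection{Above the threshold}

Next we show that the signs of the $M_v$ are the only obstruction. A sequence $(v_k)$ alternating between $\pm E_3$ and $\pm E_2$ is \emph{admissible} if, for each $k$, the function $s_{k+1}M_{v_k}$ is positive somewhere.

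\begin{theorem}\label{t:above}
Suppose that no $M_v$ vanishes identically.
\begin{enumerate}
\item[(a)] For all sufficiently small $\Delta$, every infinite admissible sequence with $v_0=\pm E_3$ is the itinerary of an orbit starting in $\mathcal B$.
\item[(b)] For each periodic sequence of this kind there is an open set of parameters $\mu$, containing points with arbitrarily small $\Delta$, at which an open set of initial conditions has that itinerary.
\item[(c)] Suppose also that each $M_v$ having a zero takes both signs. Then, for small $d$ and $\Delta_0$, every infinite itinerary is admissible from some step onwards.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $v$ \emph{regular} if $M_v$ has no zero, and \emph{singular} otherwise. A regular symbol has exactly one admissible successor, and there is a constant $C_0$ with $|\psi_v(\theta)-\theta-a_v|\le C_0$ for all regular $v$. For singular $v$, the lift of $\psi_v$ tends to $\sgn(K_v)\infty$ at both ends of each component of $\{M_v\ne0\}$.

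(a) Put $R=4\pi+3(2C_0+2)$. For each singular $v$ and each sign $s$ taken by $M_v$, choose a compact arc $I_{vs}\subset\{sM_v>0\}$ on which the lift of $\psi_v$ varies by more than $R+2$. These arcs do not depend on $\mu$. Let $b>0$ be a lower bound for $|M_v|$ on the arcs, and on the whole circle for regular $v$. Take $\Delta$ so small that Lemmas~\ref{l:settle} and~\ref{l:map} apply with phase errors less than $1$.

Consider a path of initial points in $\mathcal B$ sharing the symbols $v_0,\dots,v_k$. The sections are crossed transversally, so $\theta_k$ is continuous along the path. Call the length of the range of its lift the \emph{spread}. A path that winds often enough around $z_1=0$ has spread at least $R$ at $k=0$. A regular step gives the admissible successor on the whole path, and lowers the spread by at most $2C_0+2$. At a singular step, a path of spread at least $4\pi$ has a closed subpath on which $\theta_k$ stays in $I_{v_ks_{k+1}}$ and joins its endpoints. On that subpath the next symbol is the prescribed one, and the new spread is at least $R$.

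At most three consecutive regular symbols can precede a singular one, because a repetition within a run of regular symbols forces the run to continue for ever. Hence the spread is at least $4\pi$ at every singular step. The subpaths have nested compact parameter intervals, and any point of their intersection has the required itinerary.

(b) If all symbols in the sequence are regular, every orbit from $\mathcal B$ with the correct $v_0$ follows it. Otherwise, shift the sequence temporarily so that $v_0$ is singular, and let $n$ be its period. In any component of $\{s_1M_{v_0}>0\}$ the map $\psi_{v_0}$ has a critical point $\theta^c$, independent of $a_2$ and $a_3$. Treat $a=a_{v_0}$ as a real parameter, fix the other phase, and define $\hat\theta_0=\theta^c$ and $\hat\theta_{k+1}=\psi_{v_k}(\hat\theta_k)$ on the real line.

We claim that for each $k\ge1$ there is an interval of values of $a$ on which the first $k$ steps have the prescribed signs and $\hat\theta_k(a)$ is continuous and unbounded. Until the next singular step the interval is $\mathbb R$, and $\hat\theta_k$ is a positive multiple of $a$ plus a bounded term. At a singular step we restrict to a bounded open interval on which $\hat\theta_k$ stays in a component of $\{s_{k+1}M_{v_k}>0\}$ and approaches its ends. There $\hat\theta_{k+1}$ is unbounded. Later regular steps add only bounded terms. This proves the claim.

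By the intermediate value theorem, $\hat\theta_n(a)=\theta^c$ modulo $2\pi$ for some $a$. We have found a periodic orbit of the circle maps with the prescribed symbols and with multiplier zero. Undo the shift. A small closed arc $I$ around the initial point of this orbit is mapped into its own interior after $n$ steps, with $|M_{v_k}|$ bounded below along the way. This property survives small changes in $(a_2,a_3)$ and small errors at each step. By Lemmas~\ref{l:settle} and~\ref{l:map}, for small $\Delta$ every orbit from $\mathcal B$ with the correct $v_0$ and with $\theta_0\in I$ follows the sequence for ever. The initial points of these orbits contain an open subset of $\Sigma_2$, and flowing it for a short time gives an open subset of $\mathbb R^4$. Lastly, any value of $(a_2,a_3)$ modulo $2\pi$ is reached by multiplying $\mu_2$ and $\mu_3$ by factors in a fixed compact subset of $(0,\infty)$. This changes $\Delta$ by at most a bounded factor.

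(c) By Lemma~\ref{l:settle} all late steps are settled. A settled regular step has the admissible successor, by Lemma~\ref{l:map}. At a singular step both successors are admissible.
\end{proof}

The perturbations used in the example of \cite{KR} have the following special form.

\begin{corollary}\label{c:threshold}
Let $G_2=G_2^0+\eta G_2^1$ with $\eta\ge0$, where both terms are even in $x_3$ and $G_2^0$ is invariant under rotations of $z_1$. Then $M_{\pm E_3}=M^0+\eta M^1(\theta)$, where the constant $M^0$ and the function $M^1$ are given by \eqref{e:M}. Suppose that $M^0>0>\min M^1$ and that neither of $M_{\pm E_2}$ vanishes identically. Put
\begin{equation}\label{e:threshold}
\eta^*=\frac{M^0}{\max_\theta\,(-M^1(\theta))}.
\end{equation}
If $\eta<\eta^*$ and $\mu$ is small enough, no orbit near $\Gamma$ switches twice in $x_2$. If $\eta>\eta^*$ and $\Delta$ is small enough, every sequence of signs of $x_2$ occurs. In the latter case each periodic sequence of signs occurs on an open set of orbits, for parameters as in Theorem~\ref{t:above}(b). The same statements hold with $x_2$ and $x_3$ exchanged.
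\end{corollary}

\begin{proof}
For $\eta<\eta^*$, apply Theorem~\ref{t:below}. For $\eta>\eta^*$, both of $\pm E_2$ are admissible after either of $\pm E_3$. Fix one admissible successor for each of $\pm E_2$, and apply Theorem~\ref{t:above}.
\end{proof}

Without the evenness assumption, switching can persist even when the rotation symmetry is intact. For $G_1=0$, $G_2=x_3$ and $G_3=-x_2$, the only admissible pattern is $+E_3,+E_2,-E_3,-E_2,\dots$.

\subsection{Switching rates}

We now show that itineraries have explicit statistics when $K$ is large. Let $\Leb$ be normalised Lebesgue measure on the circle, and put
\[
A_{vs}=\{\theta:sM_v(\theta)>0\},\qquad p_{vs}=\Leb(A_{vs}),\qquad L_v=M_v'/M_v .
\]
We say that the Melnikov functions are \emph{non-degenerate with constant} $D\ge1$ if each has finitely many zeros and the following holds whenever $p_{vs}>0$. Apart from finitely many points, $A_{vs}$ is a union of at most $D$ arcs on which $L_v$ is monotone, and
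\begin{equation}\label{e:nondeg}
\Leb\{\theta\in A_{vs}:|L_v(\theta)|\le t/p_{vs}\}\le D\,t\,p_{vs}\qquad\text{for all }t>0 .
\end{equation}
Analytic functions with non-degenerate critical points satisfy this for some $D$.

For $M=1+\lambda\cos\theta$ with $\lambda>0$ one can take $D=4(1+1/\lambda)$, which stays bounded at the threshold $\lambda=1$. Indeed $L'=-\lambda(\lambda+\cos\theta)/M^2$, so two arcs suffice. On $\{M>0\}$, which has measure at least $\frac12$, we have $|L|\ge|\sin\theta|/(1+1/\lambda)$. Then \eqref{e:nondeg} follows from $\Leb\{|\sin\theta|\le x\}\le x$. For $\lambda>1$ the set $\{M<0\}$ is the arc $|\theta-\pi|<\alpha=\arccos(1/\lambda)$, of measure $\alpha/\pi$. On it $|M|\le\lambda\alpha^2/2$ and $|M'|\ge2\lambda|\theta-\pi|/\pi$, which gives \eqref{e:nondeg} with constant $\pi^2/4$.

\begin{theorem}\label{t:markov}
Let the Melnikov functions be non-degenerate with constant $D$. Let $n\ge1$ satisfy $\kappa:=(n/K)^{1/2}\le1/(100D)$, and let $\Delta$ be sufficiently small, depending on the system and on $n$. Draw the initial point from any rotation-invariant probability distribution on $\mathcal B$.

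Then, on an enlarged probability space, there are independent variables $U_0,\dots,U_{n-1}$, uniform on $[0,1]$ and independent of $v_0$, such that the following holds with probability at least $1-4D\kappa$. For every $k<n$, step $k$ takes time $\tau_{v_k}+O(1)$ and, with $p=p_{v_k,-}$,
\begin{equation}\label{e:coupling}
s_{k+1}=\begin{cases}-&\text{if }U_k<p-100D\kappa\,p(1-p),\\ +&\text{if }U_k>p+100D\kappa\,p(1-p).\end{cases}
\end{equation}
\end{theorem}

With $\kappa=0$, rule \eqref{e:coupling} defines the Markov chain on the four equilibria with transition probabilities $p_{vs}$.

\begin{proof}
It is enough to treat the uniform distribution on a single rotation orbit in $\mathcal B$. Let $(\hat v_k,\hat\theta_k)$ be the \emph{model orbit}, obtained by omitting the errors in Lemma~\ref{l:settle} and in \eqref{e:step}. Its initial phase is uniform. We first estimate the densities of the model, then construct the $U_k$, and finally return to the flow.

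\emph{Densities.} Choose $\Lambda$ with $52D\le\Lambda\le K/(4D)$. For $p_{vs}>0$ let
\[
A^*_{vs}=\{\theta\in A_{vs}:|\psi_v'(\theta)|\ge\Lambda/p_{vs}\}.
\]
Since $\psi_v'=1-K_vL_v$, the other points of $A_{vs}$ have $|L_v|\le2\Lambda/(Kp_{vs})$. By \eqref{e:nondeg},
\begin{equation}\label{e:loss}
\Leb(A_{vs}\setminus A^*_{vs})\le(2D\Lambda/K)\,p_{vs}\le p_{vs}/2 .
\end{equation}
We \emph{discard} a model orbit at the first step at which its phase lies in neither of the sets $A^*_{\hat v_k,\pm}$.

Condition on the symbols $\hat v_0,\dots,\hat v_k$ and on no discard before step $k$. We claim that $\hat\theta_k$ then has a density $f$ whose total variation satisfies
\begin{equation}\label{e:var}
\Var f\le\beta:=26D/\Lambda\le\tfrac12,\qquad\text{and hence}\quad|f-1|\le\beta .
\end{equation}
This is true for $k=0$. Assume it for $k$, and write $v=\hat v_k$. The set $A^*_{vs}$ consists of at most $2D$ arcs $I$ on which both $\psi_v$ and $g=1/|\psi_v'|$ are monotone, with $g\le p_{vs}/\Lambda$. The lift of $\psi_v$ carries $f\mathbf 1_I$ to a density on $\mathbb R$ whose variation is
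\[
\Var(fg\mathbf 1_I)\le\frac{p_{vs}}{\Lambda}\big(2\sup f+\Var_If\big).
\]
Wrapping $\mathbb R$ onto the circle does not increase variation. Summing over $I$, the image of $f\mathbf 1_{A^*_{vs}}$ has variation at most $(6D+\frac12)p_{vs}/\Lambda$. By \eqref{e:loss} and \eqref{e:var}, its mass $P_s$ satisfies
\begin{equation}\label{e:mass}
(1-\beta)(1-2D\Lambda/K)\,p_{vs}\le P_s\le(1+\beta)\,p_{vs}.
\end{equation}
In particular $P_s\ge p_{vs}/4$. After normalisation the variation is therefore at most $(24D+2)/\Lambda\le\beta$, which proves the claim. It follows from \eqref{e:loss} and \eqref{e:var} that the conditional probability of discard at any one step is at most $3D\Lambda/K$.

\emph{Coupling.} Take $\Lambda=1/\kappa$. This is allowed because $\Lambda\ge100D$ and $\Lambda/K=\kappa/n$. The probability of discard within $n$ steps is at most $3D\kappa$, and \eqref{e:mass} gives $|P_s-p_{vs}|\le28D\kappa\,p_{vs}$. Given the symbols so far and no discard up to and including step $k$, the next sign is negative with probability $q=P_-/(P_-+P_+)$. With $p=p_{v,-}$,
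\[
|q-p|=\frac{|P_-(1-p)-P_+p|}{P_-+P_+}\le\frac{56D\kappa\,p(1-p)}{1-28D\kappa}\le100D\kappa\,p(1-p).
\]
Using fresh randomness, draw $U_k$ uniformly from $[0,q]$ if that sign is negative, from $[q,1]$ if it is positive, and from $[0,1]$ if the orbit has been discarded. Then $U_k$ is uniform conditionally on $v_0,U_0,\dots,U_{k-1}$, so these variables are independent. Every undiscarded model orbit obeys \eqref{e:coupling}.

\emph{The flow.} By \eqref{e:var}, the undiscarded model orbits with $|M_{\hat v_k}(\hat\theta_k)|<2b$ for some $k<n$ have probability at most $\frac32n\max_v\Leb\{|M_v|<2b\}$. Choose $b$ so that this is at most $D\kappa$. The maps $\psi_v$ are uniformly continuous on $\{|M_v|\ge b\}$, with a modulus independent of $a_2$ and $a_3$. For each remaining undiscarded orbit, $n$ applications of Lemma~\ref{l:map} therefore give $v_k=\hat v_k$ and $\theta_k=\hat\theta_k+o(1)$ for $k\le n$, together with the step times.
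\end{proof}

\begin{corollary}\label{c:rate}
Consider a sequence of systems and initial distributions as in Theorem~\ref{t:markov}, with a common $D$, with $K\to\infty$, and with $\Delta\to0$ sufficiently fast. Suppose that $M_{+E_3}=M_{-E_3}$, and put $p=\Leb\{M_{\pm E_3}<0\}$ and $\tau=\tau_2+\tau_3$.
\begin{enumerate}
\item[(a)] Over $n$ circuits, where $n/K\to0$ and $np(1-p)\to\infty$, the number of switches in $x_2$ per unit time is asymptotic in probability to $2p(1-p)/\tau$.
\item[(b)] If $p\to0$ and $pK\to\infty$, the times of the visits to $-E_2$, multiplied by $p/\tau$, converge in distribution to a Poisson process of unit rate. In particular, the waiting times between visits are asymptotically independent and exponential.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:markov} to $2n$ steps, so that $\kappa\to0$. Define independent signs $\sigma_i$, negative exactly when $U_{2i}<p$. On the event in the theorem, $s_{2i+1}$ can differ from $\sigma_i$ only if $|U_{2i}-p|\le100D\kappa\,p(1-p)$. The expected number of such $i$ is at most $200D\kappa\,np(1-p)$, and each alters the number of switches by at most two. Every circuit takes time $\tau(1+o(1))$ if $\Delta\to0$ fast enough.

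The number of sign changes in $\sigma_0,\dots,\sigma_{n-1}$ has mean $2(n-1)p(1-p)$. Its variance is at most three times its mean, since only adjacent changes are correlated. The inequalities of Markov and Chebyshev give (a). For (b), take $n=\lceil t/p\rceil$ with any fixed $t>0$. With probability tending to one no discrepancy occurs, and the Poisson limit for independent trials applies.
\end{proof}

If $M_{\pm E_3}$ is a positive multiple of $1+\lambda\cos(\theta-\const)$, so that $\lambda=\eta/\eta^*$, then $p=\pi^{-1}\arccos(1/\lambda)$. The switching rate near the threshold is therefore
\begin{equation}\label{e:sqrt}
\frac{2p(1-p)}{\tau}\sim\frac{2\sqrt2}{\pi\tau}\Big(\frac{\eta}{\eta^*}-1\Big)^{1/2},\qquad K^{-2}\ll\frac{\eta}{\eta^*}-1\ll1 .
\end{equation}
The exponent $\frac12$ is the one predicted for crises of one-dimensional maps by Grebogi et al.\ \cite{GORY}.

The condition $n/K\to0$ cannot be weakened to $n=O(K)$. To see this, let $M_{\pm E_3}$ and $M_{\pm E_2}$ be sinusoids of the above form, with fixed $\lambda_2>1$ and $\lambda_3>0$ respectively, and let $K\to\infty$ with $K_2/K_3$ fixed. Each of the two circle maps has a critical point within $O(1/K)$ of the maximum of its Melnikov function, and $|\psi_v''|\le C_1K$ nearby. Choose $a_2$ and $a_3$ so that each critical point is mapped to the other. The arcs of radius $1/(C_1K)$ about these points are then mapped into each other's middle halves. For small $\Delta$, a settled orbit that enters one of the arcs has positive signs ever after.

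Now use \eqref{e:var} with $\Lambda=52D$. A model orbit is undiscarded before step $k\le K$ with probability at least $(1-3D\Lambda/K)^K$, which is bounded below. Given this, it lies in the middle half of the relevant arc at step $k$ with probability at least $1/(4\pi C_1K)$. These events are disjoint for different $k$, because $|\psi_v'|\le1$ on the arcs and so entry causes discard. Summing over $k$ and passing to the flow as before, we find that a fraction of orbits bounded below independently of $K$ stops switching by step $K+2$. This contradicts the conclusion of Corollary~\ref{c:rate}(a) for $n=\lceil C_2K\rceil$ with $C_2$ a large constant.

\subsection{Strong splitting of the connections between equilibria}

Theorem~\ref{t:above}(a) assumes that $\mu_1\ll\mu_3^{\delta_2}$. We finish by showing that its conclusion fails for most parameters when $\mu_1\gg\mu_3^{\delta_2}$, even if every $M_v$ changes sign.

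\begin{theorem}\label{t:reset}
Suppose that the $m_{ss'}$ are non-zero and each $M_v$ has finitely many zeros. Given $\zeta>0$, there is a set of pairs $(a_1,a_2)$, of measure less than $\zeta$ in the torus, outside which the following holds for small $d$ and $\Delta'$. Every infinite itinerary is eventually periodic, with a period of at most four circuits.
\end{theorem}

\begin{proof}
Put $\theta^*=a_1+\phi_{ss'}$. Exclude $(a_1,a_2)$ if, for some $s$ and $s'$, one of the numbers $M_{s'E_3}(\theta^*)$ and $M_{\pm E_2}(\psi_{s'E_3}(\theta^*))$ has modulus less than $2b$. The first condition restricts $a_1$, and the second restricts $a_2$ for each given $a_1$. Hence the excluded measure tends to zero with $b$. For the remaining parameters, Lemmas~\ref{l:settle}--\ref{l:reset} show that each late pair of symbols $(sE_2,s'E_3)$ determines the next pair. The itinerary is thus eventually generated by a map of a four-element set into itself.
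\end{proof}

\section{Example}\label{s:example}

The equations simulated in \cite{KR} have $e_1=e_2=e_3=1$. With a general frequency $\omega>0$, they are
\begin{align*}
\dot z_1&=z_1\big(1+\ii\omega-|z_1|^2-(c_2+1)x_2^2\big)+\epsilon_1(d_{11}+d_{12}x_1),\\
\dot x_2&=x_2\big(1-x_2^2-(c_3+1)x_3^2\big)+\epsilon_1d_{22}x_1x_2+\epsilon_2(d_{21}+\epsilon_1d_{23}x_1),\\
\dot x_3&=x_3\big(1-x_3^2-(c_1+1)|z_1|^2\big)+\epsilon_1d_{32}x_1x_3+\epsilon_3(d_{31}+\epsilon_1d_{33}x_1),
\end{align*}
where $x_1=\re z_1$ and we take all coefficients positive. The terms in $d_{12},d_{22},d_{32}$ make up $\nu H$, and
\[
\mu_j=\epsilon_jd_{j1},\qquad G_1=1,\qquad G_j=1+\eta_jx_1,\quad\eta_j=\epsilon_1d_{j3}/d_{j1}\quad(j=2,3).
\]
Our results apply as $\mu\to0$ with $\eta_2$ and $\eta_3$ fixed.

Both two-dimensional connections can be found explicitly. Write $u=1+\e^{2t}$. Substitution shows that, up to a shift in time,
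\begin{align*}
\gamma_3:&\quad r_1^2=\e^{2t}/u,\qquad r_3^2=\tfrac12\tfrac{d}{dt}\ln(1-u^{-c_1}),\\
\gamma_1:&\quad r_2^2=\e^{2t}/u,\qquad r_1^2=\tfrac12\tfrac{d}{dt}\ln(1-u^{-c_2}).
\end{align*}
Up to positive factors, the weights $w_j$ in \eqref{e:M}, and the values $R_j$ of $r_1$ along the connections, are therefore
\begin{align*}
w_2&=\e^{-t}(1-u^{-c_1})^{(c_3+1)/2},& R_2&=\e^tu^{-1/2},\\
w_3&=\e^{-t}(1-u^{-c_2})^{(c_1+1)/2},& R_3&=\Big(\frac{c_2\,\e^{2t}u^{-c_2-1}}{1-u^{-c_2}}\Big)^{1/2}.
\end{align*}
The Melnikov function deciding the sign of $x_j$ is a positive multiple of $1+(\eta_j/\eta_j^*)\cos(\theta-\const)$. The threshold for switching in $x_j$ is thus
\begin{equation}\label{e:example}
\epsilon_1=\frac{d_{j1}}{d_{j3}}\,\eta_j^*,\qquad
\eta_j^*=\frac{\int_{-\infty}^\infty w_j\,dt}{\big|\int_{-\infty}^\infty w_jR_j\,\e^{\ii\omega t}\,dt\big|}.
\end{equation}

When $c_1=c_2=1<c_3$, the integrals are Beta functions:
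\[
\eta_2^*=\frac{\mathrm B\big(\frac{c_3}2,\frac12\big)}{\big|\mathrm B\big(\frac{c_3+1+\ii\omega}2,\frac{1-\ii\omega}2\big)\big|},\qquad
\eta_3^*=\frac12\Big(\frac{\pi\sinh\pi\omega}{\omega}\Big)^{1/2}.
\]
Here $K=\omega$ and $\tau=|\ln\mu_2|+2|\ln\mu_3|$. If $\eta_3/\eta_3^*$ stays bounded away from zero as $\omega\to\infty$, Corollary~\ref{c:rate} gives the switching rate with $p=\pi^{-1}\arccos(\eta_2^*/\eta_2)$ and with no unknown constant. At $\omega=1$ we have $\eta_3^*\approx3.01$, and $\eta_2^*$ tends to the same value as $c_3\to1$.

The values used in \cite{KR} are $\omega=1$, $c_1=1.2$, $c_2=c_3=1.1$, $d_{21}/d_{23}=10^{-4}$ and $d_{31}/d_{33}=10^{-3}$. Summing the integrands in \eqref{e:example} by hand at integer $t$, with no error bound claimed, gives $\eta_2^*\approx1.646/0.565$ and $\eta_3^*\approx1.473/0.512$. The predicted thresholds are then
\[
\epsilon_1\approx2.9\times10^{-4}\ \text{ for }x_2,\qquad\epsilon_1\approx2.9\times10^{-3}\ \text{ for }x_3 .
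\]
Kirk and Rucklidge report no persistent switching at $\epsilon_1=10^{-4}$, persistent switching in $x_2$ alone at $3\times10^{-4}$, and persistent switching in both variables at $5\times10^{-3}$. All three observations agree with the prediction. The comparison is only indicative, since $|\mu|$ is small in their simulations but $\Delta$ is not always small.

\section{Conclusions}\label{s:conclusions}

For small $\Delta$, and away from the borderline case in which a Melnikov function touches zero without changing sign, the signs of the four functions \eqref{e:M} determine exactly which long-term itineraries occur. The necessary condition of \cite{KR} thereby becomes the sharp threshold \eqref{e:threshold}, which can be calculated from the equations. Because it constrains only the direction of the perturbation, persistent switching occurs in vector fields arbitrarily close to the symmetric one.

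With rapid rotation, the same functions give the transition probabilities, the switching rate and the scaling law \eqref{e:sqrt}. Near the threshold they give exponential waiting times, of the kind observed in \cite{MPR}, although we have not verified our hypotheses for the coefficients of that model.

Several questions remain. We have no formula for the rate at moderate $K$, and we have not quantified how small $\Delta$ must be. Above the threshold, we have not treated parameters for which neither $\Delta$ nor $\Delta'$ is small. Finally, statistics beyond about $K$ circuits require some parameters to be excluded. Obtaining them would call for an extension to the flow of the one-dimensional theory in \cite{TW,Tak}.

\section{Appendix: Details of return map construction}

\subsection{Coordinates and cross-sections}

Throughout, $C$ denotes constants independent of $\mu$ and of the orbit. Along a solution near $\Gamma$ the moduli are Lipschitz and satisfy $\dot r_j=r_j\re F_j(r)+O(|\mu|)$ almost everywhere. For small $h$ there is $\chi>0$ such that, in $Q_j$ and with $\xi=r_j-\bar r_j$,
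\begin{equation}\label{e:ineq}
\begin{gathered}
\dot r_{j+1}\ge2\chi r_{j+1}-C|\mu|,\qquad\dot r_{j-1}\le-2\chi r_{j-1}+C|\mu|,\\
\tfrac{d}{dt}|\xi|\le-2\chi|\xi|+C(r_{j+1}^2+r_{j-1}^2)+C|\mu| .
\end{gathered}
\end{equation}
For small $\mu$, orbits can therefore leave $Q_j$ only through $\Sigma_j$, which they cross transversally. We also take $h$ so small that $\gamma_j$ does not return to $Q_j$ and does not meet $Q_{j-1}$.

In the reduced space $\Gamma$ meets $\Sigma_j$ only at $\gamma_j(0)$, so each crossing of $\Sigma_j$ has $r=\gamma_j(0)+o(1)$. By Gronwall's inequality, $r(t)$ is within $o(1)$ of $\gamma_j$ on any fixed time interval about the crossing. In particular the orbit enters $Q_{j+1}$ after a bounded time, and the sections are visited cyclically.

A \emph{passage near $N_j$} is an orbit segment from $\Sigma_{j-1}$ to $\Sigma_j$. Its duration $T$ tends to infinity as $d\to0$, and we allow $T=\infty$ if $\Sigma_j$ is never reached. During such a passage $r_j$ is bounded away from zero.

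\subsection{Local maps}

Consider a finite passage near $N_j$ on $[0,T]$. Integrate the first inequality in \eqref{e:ineq} backwards from $T$, and the other two forwards from the time of entry into $Q_j$. This gives
\[
|r(t)-N_j|\le C\big(\e^{-\chi t}+\e^{-\chi(T-t)}+|\mu|\big).
\]
Consequently, for any smooth function $F$,
\begin{equation}\label{e:integral}
\int_0^TF(r(t))\,dt=F(N_j)\,T+\const+o(1)+O(|\mu|T),
\end{equation}
where the constant is $\int_0^\infty[F(\gamma_{j-1})-F(N_j)]\,dt+\int_{-\infty}^0[F(\gamma_j)-F(N_j)]\,dt$. To see this, split off an interval of fixed length $t_0$ at each end. On these intervals $r$ converges to the two connections. The remainder contributes $O(\e^{-\chi t_0}+|\mu|T)$ to the integral of $F-F(N_j)$. Let $d\to0$ and then $t_0\to\infty$.

Put $\Phi_i=F_i+\nu H_i/y_i$, omitting the second term where $y_i=0$. Then $\Phi_i=F_i+O(|\mu|)$, and along any solution we have the exact scalar equation
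\begin{equation}\label{e:linear}
\dot y_i=\Phi_i\,y_i+\mu_iG_i .
\end{equation}
Define the \emph{input} and \emph{output} of the passage by
\[
\mathcal X=y_{j+1}(T)\exp\Big(-\int_0^T\Phi_{j+1}\,dt\Big),\qquad
\mathcal Y=y_{j-1}(0)\exp\Big(\int_0^T\Phi_{j-1}\,dt\Big),
\]
with $\mathcal X=0$ if $T=\infty$. Write $X=|\mathcal X|$ and $Y=|\mathcal Y|$. By \eqref{e:integral},
\begin{equation}\label{e:XY}
\begin{aligned}
\ln X&=-e_jT+\const+o(1)+O(|\mu|T),\\
\ln Y&=-c_jT+\const+o(1)+O(|\mu|T).
\end{aligned}
\end{equation}
Thus $X=o(1)$ and $T=O(|\ln X|)$. However long the passage is,
\begin{equation}\label{e:power}
Y\le CX^{\delta_j'},\qquad\delta_j'=\delta_j-C|\mu| .
\end{equation}
If $|\ln X|=O(|\ln(\mu_2\mu_3)|)$, then $|\mu|T=O(\Delta_0)$, and the last terms in \eqref{e:integral} and \eqref{e:XY} are $o(1)$. We call such a passage \emph{short}.

\subsection{Global maps}

Consider consecutive passages, near $N_j$ on $[-S,0]$ and near $N_{j+1}$ on $[0,T]$. The coordinate $y_i$ with $i=j-1$ contracts in the first and expands in the second. Integrating \eqref{e:linear} gives the identity
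\begin{equation}\label{e:balance}
\mathcal X_{\rm second}=\mathcal Y_{\rm first}+\mu_i\int_{-S}^Tw(t)\,G_i(y(t))\,dt,\qquad w(t)=\exp\Big(-\int_0^t\Phi_i\,dt'\Big).
\end{equation}
Apart from a bounded time, the first passage lies in $Q_j$, where $\re\Phi_i\le-\chi$, and the second lies in $Q_{j+1}$, where $\re\Phi_i\ge\chi$. Hence $|w(t)|\le C\e^{-\chi|t|}$. It follows that \eqref{e:balance} also holds for $T=\infty$, and that
\begin{equation}\label{e:upper}
X_{\rm second}\le Y_{\rm first}+C\mu_{j-1}.
\end{equation}

As $d\to0$, both $S$ and $T$ tend to infinity. On bounded time intervals $y(t)$ is uniformly close to the unperturbed connection with the same signs and, for $j\ne2$, the same phase at $t=0$. The bound on $w$ controls the tails. The integral in \eqref{e:balance} is therefore $M_v(\theta)+o(1)$ at a crossing of $\Sigma_1$ or $\Sigma_3$ with symbol $v$ and phase $\theta$. At a crossing of $\Sigma_2$ it is $m_{ss'}+o(1)$.

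\subsection{Return maps}\label{a:return}

Let $Y_k$ be the modulus of the output of the passage that ends where $v_k$ is recorded. Let $X_k$ be the modulus of the input of the passage that begins there.

\begin{proof}[Proof of Lemma~\ref{l:balance}]
In \eqref{e:balance} the coordinate $y_i$ is $x_2$ or $x_3$, and $\Phi_i$ is real. Since $x_i$ keeps its sign during a passage near $N_i$, the output has sign $s_{k-1}$ and the input has sign $s_{k+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:settle}]
A superscript $(j)$ will indicate a passage near $N_j$. For small $\Delta_0$, the numbers $\mu_2$, $\mu_3$ and $\rho$ raised to the power $-C|\mu|$ are bounded. For successive passages, \eqref{e:power} and \eqref{e:upper} therefore give
\begin{align}
X^{(1)}\le C\mu_2&\ \Rightarrow\ Y^{(1)}\le C\mu_2^{\delta_1}\le C\Delta_0\mu_3,\label{e:chain1}\\
X^{(2)}\le C\mu_3&\ \Rightarrow\ Y^{(2)}\le C\mu_3^{\delta_2}\ \Rightarrow\ X^{(3)}\le C\rho\ \Rightarrow\ Y^{(3)}\le C\Delta_0\mu_2 .\label{e:chain2}
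\end{align}
A settled step has $X_k\le C\mu_{v_k}$ by \eqref{e:upper}. The next step is then settled as soon as $C\Delta_0\le\Delta_0^{1/2}$.

For an infinite itinerary, let $\ell_j$ be the upper limit of the inputs $X^{(j)}$. Then $\ell_{j+1}\le C\ell_j^{\delta_j'}+C\mu_{j-1}$. Combining these three inequalities,
\[
\ell_1\le C\big(\ell_1^{\delta_1'\delta_2'\delta_3'}+\rho^{\delta_3}+\mu_2\big).
\]
For small $\mu$ the exponent of $\ell_1$ exceeds $(1+\delta)/2>1$. Since $\ell_1=o(1)$, the first term can be absorbed on the left, and $\ell_1\le C\mu_2$. By \eqref{e:chain1} some step is settled.

For an orbit starting in $\mathcal B$, integrating \eqref{e:linear} over the first passage gives $\mathcal X=z_1(0)+O(\mu_1)=z_1(0)(1+o(1))$. The passage is thus finite and short, and $T=-e_3^{-1}\ln|z_1(0)|+\const+o(1)$. Taking arguments and using \eqref{e:integral}, we get $\theta_0=\arg z_1(0)+\omega_3T+\const+o(1)$. Since $X\le C\rho$, step $0$ is settled by \eqref{e:chain2}.
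\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:map}]
Write $v=v_k$ and $M=M_v(\theta_k)$. As the step is settled, \eqref{e:balance} shows that its first passage has input $\mu_v(M+o(1))$. Since $|M|\ge b$, that passage is finite and short, and its expanding coordinate leaves with the sign of $M$. This uses only the smallness of $d$ and $\Delta_0$.

If $v=\pm E_3$, the passage is near $P$ and completes the step. By \eqref{e:XY}, its duration is $T=-e_1^{-1}\ln(\mu_2|M|)+\const+o(1)$. During it $r_1$ is bounded below, so $\frac{d}{dt}\arg z_1=\im F_1+O(|\mu|)$. By \eqref{e:integral}, $\theta_{k+1}=\theta_k+\omega_1T+\const+o(1)$, which is \eqref{e:step}.

If $v=\pm E_2$, the passage has duration $S=-e_2^{-1}\ln(\mu_3|M|)+\const+o(1)$. Its output has modulus comparable to $\mu_3^{\delta_2}$, which is much larger than $\mu_1$ when $\Delta$ is small. At $\Sigma_2$, equation \eqref{e:balance} therefore reads $\mathcal X_{\rm second}=\mathcal Y_{\rm first}(1+o(1))$. The passage near $N_3$ is then finite and short. Comparing moduli shows that its duration is $T=(c_2/e_3)S+\const+o(1)$. Comparing arguments gives
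\[
\theta_{k+1}=\theta_k+\int_{-S}^T\im\Phi_1\,dt+o(1)=\theta_k+\omega_2S+\omega_3T+\const+o(1),
\]
which is again \eqref{e:step}. In both cases the durations add up to $\tau_v+O(1)$. The constants come from the reduced system and so do not depend on the signs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:reset}]
By \eqref{e:chain2}, the passage near $N_2$ has output $O(\mu_3^{\delta_2})=o(\mu_1)$. Hence the passage near $N_3$ has input $\mu_1(m_{ss'}+o(1))$. It is short, with $T=-e_3^{-1}\ln(\mu_1|m_{ss'}|)+\const+o(1)$. Taking arguments gives $\theta_{k+1}=\arg m_{ss'}+\omega_3T+\const+o(1)$.
\end{proof}

\end{document}
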